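# Trace-zero noncommutators in division algebras of every non-squarefree degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang recently found a division algebra of degree 4 and characteristic 0 containing an element of reduced trace zero that is not a commutator. We construct such elements in every non-squarefree degree and every characteristic. We also determine the pairs (degree, exponent) for which counterexamples exist, up to the case of prime degree $p\ge5$. For degrees $2^a3^b$ the classification is complete.

## 1. Introduction

All division algebras are finite-dimensional over their centres. Say that a division algebra **has property (C)** if each of its elements of reduced trace zero is a single commutator $[b,c]=bc-cb$.

### Previous results

Every trace-zero matrix over a field is a commutator (Shoda [Sh], Albert–Muckenhoupt [AM]). Amitsur and Rowen [AR] proved that every element of reduced trace zero in a central simple algebra is a sum of two commutators. They also proved that division algebras of degree 2 and 3 have (C), and left the general case open.

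Jang [J] gave the first counterexample: a cyclic algebra of degree 4 over $\mathbb Q(\sqrt{-1})((s))((r))((t))$. It is the only one I have found in the literature, and it is the one cited in the later papers [DS] and [KV]. Its proof uses computations specific to degree 4.

### New results

A division algebra has **type** $(n,e)$ if it has degree $n$ and exponent $e$. Then $e$ divides $n$ and has the same prime factors. We consider only such pairs.

**Theorem A.** *Let $k$ be any field and let $n$ be non-squarefree. Suppose that $(n,e)$ is not of the form $(4m,2m)$ with $m$ odd and squarefree. Then, over some finitely generated extension of $k$, there is a central division algebra of type $(n,e)$ that does not have (C).*

The choice $e=n$ is always allowed, so every non-squarefree degree occurs in every characteristic.

**Theorem B.** *Let $p$ be a prime with $p^2\mid n$, and put $m=n/p$.*

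1. *Let $k$ contain a primitive $n$th root of unity $\zeta$. Over the rational function field $k(\alpha,\beta,s,t)$, consider the symbol division algebra defined by $x^n=\alpha$, $y^n=\beta$, $yx=\zeta xy$. The element*
$$A=\Big(\sum_{i=0}^{p-1}(sx^m)^i\Big)\Big(\sum_{j=0}^{m-1}(ty^p)^j\Big)-1$$
*has reduced trace zero and is not a commutator.*
2. *For every global field $E$, some central division algebra of degree $n$ over $E(s,t)$ does not have (C).*
3. *Let $k$ be any field. In the division algebra generated over $k$ by generic $n\times n$ matrices $X_1,\dots,X_4$, the element $[X_1,X_2]+[X_3,X_4]$ is not a commutator.*

For $n=4$, the element in (1) is $sx^2+ty^2+stx^2y^2$.

Write $\mathrm C_k(n,e)$ for the statement that every central division algebra of type $(n,e)$, over every extension of $k$, has (C). The next theorem shows that Theorem A gives all types of counterexamples, unless there is one of prime degree.

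**Theorem C.**

1. *Every division algebra that is a tensor product of algebras of degrees 2 and 3 has (C).*
2. *$\mathrm C_k(n,e)$ holds if and only if both of the following hold:*
   - *(i) $n$ is squarefree, or $(n,e)=(4m,2m)$ with $m$ odd and squarefree;*
   - *(ii) $\mathrm C_k(p,p)$ holds for every prime $p\ge5$ dividing $n$.*

*In particular, for $n=2^a3^b>1$, the statement $\mathrm C_k(n,e)$ holds exactly for the types*
$$(2,2),\quad(3,3),\quad(4,2),\quad(6,6),\quad(12,6).$$

Finally, in degree 4 every algebra of exponent 4 yields a counterexample.

**Theorem D.** *Let $D$ be a central division algebra of degree 4 over a field $F$ of characteristic not 2. Then $D\otimes_FF(s,t)$ has (C) if and only if $D$ has exponent 2.*

To the best of my knowledge these theorems are new, apart from the cases due to Jang and to Amitsur and Rowen recalled above.

**What remains open.** I do not decide $\mathrm C_k(p,p)$ for primes $p\ge5$. In characteristic $p$ it would imply that every division algebra of degree $p$ is cyclic. Indeed, $1$ would be a commutator, Lemma 1 would give an inseparable maximal subfield, and Albert's criterion would apply. Cyclicity in degree 5 was only just proved [BV], and it is open in larger prime degrees.

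### Method and credits

A commutator is orthogonal to some maximal subfield under the reduced trace form. We take leading terms of this subfield, rather than of the two entries of the commutator. For a suitable element, orthogonality forces the subfield to be totally ramified. This in turn forces an auxiliary algebra to decompose as a tensor product, and we choose that algebra so that it does not.

The algebras are the generic abelian crossed products of Amitsur and Saltman [AS]. The leading-term technique is standard in the valuation theory of division algebras [TW]. Jang [J] also passes to a graded ring, and uses a trace-zero coefficient whose trace to an intermediate field is nonzero. For squarefree exponents we use a theorem of Karpenko [K], whose methods McKinnie [M] applied to abelian crossed products.

## 2. Orthogonality and leading terms

Write $x\perp y$ if $\operatorname{Trd}(xy)=0$. This pairing is nondegenerate. We use the primitive element theorem in the following form: a finite extension $F(b,c)$ with $c$ separable over $F$ is simple.

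The first lemma is a form of a well-known criterion.

**Lemma 1.** *An element $A$ of a central division $F$-algebra $D$ is a commutator if and only if it is orthogonal to a maximal subfield that is a simple extension of $F$.*

*Proof.* Let $n=\deg D$. If a subfield $M$ contains $b$, then $[b,D]\subseteq M^\perp$, because
$$\operatorname{Trd}([b,c]u)=\operatorname{Trd}(c[u,b])=0\qquad(u\in M).$$
If $M=F(b)$ is maximal, both spaces have dimension $n^2-n$, so they are equal.

Conversely, let $A=[b,c]$. Choose a maximal subfield $M$ of the centralizer of $b$ that is separable over $F(b)$. Then $M$ is maximal in $D$ and $A\perp M$. Let $M_s$ be the separable closure of $F$ in $M$. The field $M$ is both separable and purely inseparable over $M_s(b)$. Hence $M=M_s(b)$, which is simple over $F$. ∎

Call $A$ **obstructed** if $\operatorname{Trd}A=0$ and $A$ is orthogonal to no maximal subfield. By Lemma 1, an obstructed element is not a commutator.

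**The graded setting.** Let $R=\bigoplus_{\gamma\in\mathbb Z^r}R_\gamma$ be a graded ring in which every nonzero homogeneous element is invertible. Let
$$Z=F_0[t_1^{\pm1},\dots,t_r^{\pm1}]$$
be a central graded subring. Here $F_0\subseteq R_0$ is a field, and the degrees of the $t_i$ form a basis of a subgroup $\Lambda$ of finite index in $\mathbb Z^r$. Suppose that $R$ has a finite homogeneous $Z$-basis $e_1,\dots,e_N$. Put
$$F=F_0(t_1,\dots,t_r),\qquad D=R\otimes_ZF.$$

Order $\mathbb Z^r$ lexicographically. For $0\ne x\in R$, let $\operatorname{in}(x)$ be its nonzero homogeneous component of least degree, and let $v(x)$ be that degree. Then $\operatorname{in}(xy)=\operatorname{in}(x)\operatorname{in}(y)$. So $R$ is a domain and $D$ is a division ring.

Extend both maps to $D^\times$ by $\operatorname{in}(x/f)=\operatorname{in}(x)\operatorname{in}(f)^{-1}$ for $0\ne f\in Z$, and put $v(0)=\infty$. When $v(x)\ge\gamma$, let $[x]_\gamma$ be $\operatorname{in}(x)$ if $v(x)=\gamma$, and $0$ otherwise. Clearing denominators shows that $[\,\cdot\,]_\gamma$ is additive.

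Assume also that $D$ has centre $F$ and that $\operatorname{Trd}(R_\gamma)\subseteq Z\cap R_\gamma$ for all $\gamma$.

**Lemma 2.** *Let $M$ be a maximal subfield of $D$. Put*
$$\Gamma=v(M^\times),\qquad S_\gamma=\{[u]_\gamma:u\in M,\ v(u)\ge\gamma\}.$$
*Then $S=\bigoplus_\gamma S_\gamma$ is a commutative subring of $R$ containing $Z$, the ring $S_0$ is a field, and*
$$[S_0:F_0]\,[\Gamma:\Lambda]=\deg D.\tag{1}$$
*If $0\neq A\in D$ and $A\perp M$, then $\operatorname{in}(A)\perp S_0$.*

*Proof.* The assertions about $S$ and $S_0$ follow from additivity of $[\,\cdot\,]_\gamma$ and multiplicativity of $\operatorname{in}$. Each $S_\gamma$ with $\gamma\in\Gamma$ is one-dimensional over $S_0$. So $S$ has a homogeneous $Z$-basis with $[S_0:F_0][\Gamma:\Lambda]$ elements. We must show that this number is $n=\deg D$.

Elements of $M$ whose leading terms are $Z$-independent are $F$-independent, as one sees by taking the lowest-degree part of a relation. So the rank of $S$ is at most $n$.

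For the other inequality, write an $F$-basis of $M$ as an $n\times N$ matrix with respect to the $e_j$. Let $P_I$ be the minor on the set of columns $I$. Choose $I$ with $P_I\neq0$ minimizing
$$v(P_I)+\sum_{j\in I}v(e_j).$$
Then $M$ has a basis
$$u_i=e_i+\sum_{j\notin I}f_{ij}e_j\quad(i\in I),\qquad f_{ij}=\pm P_{(I\setminus\{i\})\cup\{j\}}/P_I.$$
Minimality gives $v(f_{ij}e_j)\ge v(e_i)$. Hence $\operatorname{in}(u_i)\in e_i+\sum_{j\notin I}Ze_j$. These $n$ elements of $S$ are $Z$-independent, which proves (1).

For $0\ne x\in R$, the component of $\operatorname{Trd}(x)$ in degree $v(x)$ is $\operatorname{Trd}(\operatorname{in}x)$. After clearing denominators, it follows for all $x\in D^\times$ that $\operatorname{Trd}x=0$ implies $\operatorname{Trd}(\operatorname{in}x)=0$. Apply this to $x=Au$ with $u\in M$ and $v(u)=0$. ∎

**Lemma 3.** *Let $D_0$ be a central division $F_0$-algebra, and let $A\in D_0\otimes_{F_0}F_0(t_1,\dots,t_r)$ satisfy $v(A)=0$. If $A$ is orthogonal to a maximal subfield, then $\operatorname{in}(A)$ is orthogonal to a maximal subfield of $D_0$.*

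*Proof.* Apply Lemma 2 to $R=D_0[t_1^{\pm1},\dots,t_r^{\pm1}]$ with its usual grading. Here $\Gamma=\Lambda=\mathbb Z^r$, so $S_0$ is a maximal subfield of $D_0$ by (1). ∎

## 3. The construction

Let $K/F_0$ be a Galois extension with group
$$G=\langle\sigma_1\rangle\times\dots\times\langle\sigma_r\rangle,$$
where $\sigma_i$ has order $n_i$. Put $n=|G|$. Let $B=\bigoplus_{g\in G}Ku_g$ be a crossed product for $K/F_0$, with cocycle $c$ and $u_1=1$. We do not require $B$ to be a division algebra.

Define $\pi:\mathbb Z^r\to G$ by $\pi(\gamma)=\prod_i\sigma_i^{\gamma_i}$. With central indeterminates $z_1,\dots,z_r$, put
$$R=\bigoplus_{\gamma\in\mathbb Z^r}Ku_{\pi(\gamma)}z^\gamma\ \subseteq\ B[z_1^{\pm1},\dots,z_r^{\pm1}],\qquad t_i=z_i^{n_i}.$$
Define $Z$ and $F$ as in §2, so that $\Lambda=\ker\pi$. Write $D(B)=R\otimes_ZF$.

Every nonzero homogeneous element of $R$ is invertible. Choose $\gamma(g)\in\pi^{-1}(g)$ for each $g$, with $\gamma(1)=0$. The products of an $F_0$-basis of $K$ with the elements $u_gz^{\gamma(g)}$ form a homogeneous $Z$-basis of $R$. The algebra $D(B)$ is the crossed product for $K(t_1,\dots,t_r)/F$ with cocycle
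$$c(g,h)\,z^{\gamma(g)+\gamma(h)-\gamma(gh)}.\tag{2}$$
Thus $D(B)$ is a central division $F$-algebra of degree $n$.

For $a\in K$, the reduced trace of $au_{\pi(\gamma)}z^\gamma$ is $\operatorname{Tr}_{K/F_0}(a)z^\gamma$ if $\gamma\in\Lambda$, and $0$ otherwise. So all the hypotheses of Lemma 2 hold.

We also have
$$\exp B\ \mid\ \exp D(B)\ \mid\ \operatorname{lcm}(\exp B,\exp G).\tag{3}$$
The first divisibility holds because $B$ and $D(B)$ become isomorphic over $F_0(z_1,\dots,z_r)$, which is purely transcendental over $F_0$. For the second, put $\epsilon=\exp G$. The $\epsilon$th power of the second factor of (2) is the coboundary of $g\mapsto z^{\epsilon\gamma(g)}\in F^\times$.

**Proposition 4.** *Suppose that $B$ is not a tensor product of cyclic $F_0$-algebras of degrees $n_1,\dots,n_r$. Then there exist elements $A\in K$ such that*
$$\operatorname{Tr}_{K/F_0}A=0,\qquad \operatorname{Tr}_{K/L}A\ne0\ \text{ for every field }L\text{ with }F_0\subsetneq L\subseteq K.\tag{4}$$
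*Every such $A$ is obstructed in $D(B)$.*

*Proof.* The algebra $B$ is not split, so $F_0$ is infinite. For $L\ne F_0$, the map $\operatorname{Tr}_{K/L}$ is onto, and $L$ contains a nonzero element of trace zero over $F_0$. So $\ker\operatorname{Tr}_{K/L}$ is a proper subspace of $\ker\operatorname{Tr}_{K/F_0}$. There are finitely many $L$, so some $A$ satisfies (4).

Such an $A$ lies in $R_0=K$ and has reduced trace zero. Suppose that $A\perp M$ for a maximal subfield $M$, and apply Lemma 2. The field $S_0$ lies between $F_0$ and $K$. For all $b\in S_0$,
$$0=\operatorname{Tr}_{K/F_0}(Ab)=\operatorname{Tr}_{S_0/F_0}\big(b\operatorname{Tr}_{K/S_0}A\big).$$
Hence $\operatorname{Tr}_{K/S_0}A=0$, and (4) forces $S_0=F_0$. Now (1) gives $[\Gamma:\Lambda]=n$, so $\Gamma=\mathbb Z^r$.

Therefore $S$ contains elements $w_iz_i$ with $0\ne w_i\in Ku_{\sigma_i}$. Since $S$ is commutative, the $w_i$ commute with one another. Moreover,
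$$w_i^{n_i}=(w_iz_i)^{n_i}t_i^{-1}\in S_0=F_0.$$

Let $K_i$ be the subfield of $K$ fixed by all $\sigma_j$ with $j\ne i$. Then $K_i$ and $w_i$ generate a cyclic $F_0$-subalgebra $B_i\subseteq B$ of degree $n_i$. For $i\neq j$, the element $w_i$ centralizes both $K_j$ and $w_j$. So the $B_i$ commute pairwise.

The resulting map $B_1\otimes\dots\otimes B_r\to B$ is injective because its source is simple. It is onto by dimension. This contradicts the hypothesis. ∎

## 4. Proofs of Theorems A and B

We first recall the standard generic crossed product (see [Sa]).

**Lemma 5.** *Let $k$ be a field and $G$ a group of order $n$. There is a $G$-Galois extension $K/F_0$, with $F_0$ finitely generated over $k$, that splits a Brauer class of order $n$.*

*Proof.* Let $I$ be the augmentation ideal of $\mathbb Z[G]$. Choose an exact sequence
$$0\to J\to\mathbb Z[G]^d\to I\to0$$
with $d\ge2$. The lattice $J$ is faithful, since $J\otimes\mathbb Q$ contains $\mathbb Q[G]$. Dimension shifting gives $H^2(G,J)\cong H^1(G,I)\cong\mathbb Z/n$.

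Let $K$ be the fraction field of the Laurent polynomial ring $k[J]$, and let $F_0=K^G$. The ring $k[J]$ is factorial, with unit group $U=k^\times\times J$. So $K^\times/U$ is a permutation module, and $H^1(G,K^\times/U)=0$. Both maps
$$H^2(G,J)\to H^2(G,U)\to H^2(G,K^\times)$$
are therefore injective. ∎

The following result is needed only for squarefree exponents.

**Karpenko's theorem** ([K, Corollary 5.4]). *Let $C$ be a central division algebra of degree and exponent $p^a$ over an arbitrary field, where $p$ is prime, $a\ge2$ and $p^a\ne4$. Extend scalars to the function field of the Severi–Brauer variety of $C^{\otimes p}$. Then $C$ becomes a division algebra of exponent $p$ that is not a tensor product of two central simple algebras of smaller degree.*

**Proof of Theorem A.** Let $G$ be the group of order $n$ that is a product of cyclic groups of prime order. Use this decomposition in §3, so that every $n_i$ is prime. Note that $\exp G$ divides $e$. Take $K/F_0$ and a class $\theta$ of order $n$ from Lemma 5.

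*Case 1: $e$ is not squarefree.* Let $B$ be the crossed product for $K/F_0$ with class $(n/e)\theta$. It has exponent $e$. A tensor product of algebras of prime degree has squarefree exponent, so Proposition 4 applies. By (3), $D(B)$ has exponent $e$.

*Case 2: $e$ is squarefree.* By hypothesis, some prime power $p^a$ exactly dividing $n$ satisfies $a\ge2$ and $p^a\ne4$. The $p$-primary part of $\theta$ has order $p^a$, and its index is a power of $p$ dividing $n$. So it is represented by a division algebra $C$ of degree and exponent $p^a$.

Let $F_0'$ be the function field of the Severi–Brauer variety of $C^{\otimes p}$. It is a regular extension of $F_0$. Hence $K'=K\otimes_{F_0}F_0'$ is a $G$-Galois field extension of $F_0'$, and it splits $C'=C\otimes_{F_0}F_0'$. Let $B$ be the crossed product for $K'/F_0'$ that is Brauer equivalent to $C'$.

Suppose that $B$ were a tensor product of algebras of prime degree. The product of the $a$ factors of degree $p$ would be Brauer equivalent to $C'$. Having the same degree, it would be isomorphic to $C'$. This contradicts Karpenko's theorem, so Proposition 4 applies.

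By (3), the exponent of $D(B)$ divides $e$. Since $D(B)$ is a division algebra of degree $n$, every prime factor of $n$ divides its exponent. So the exponent is $e$. ∎

**Proof of Theorem B.** Since $p\mid m$, a tensor product of algebras of degrees $m$ and $p$ has exponent dividing $m$. So Proposition 4 applies whenever $G=\mathbb Z/m\times\mathbb Z/p$ and $\exp B=n$.

(1) Let $F_0=k(a,b)$ be a rational function field. Let $B$ be the symbol algebra
$$x_0^n=a,\qquad y_0^n=b,\qquad y_0x_0=\zeta x_0y_0.$$
It has exponent $n$, since its residue at $a=0$ has order $n$.

The elements $\xi=x_0^m$ and $\eta=y_0^p$ commute, and they satisfy $\xi^p=a$ and $\eta^m=b$. They generate a Galois extension $K/F_0$ of degree $n$. Its group is $\langle\sigma_1\rangle\times\langle\sigma_2\rangle$, where $\sigma_1$ and $\sigma_2$ are conjugation by $x_0$ and $y_0$. These have orders $m$ and $p$ respectively.

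The monomials $\xi^i\eta^j$, for $0\le i<p$ and $0\le j<m$, form a basis of $K$. They are eigenvectors for the $n$ distinct characters of $G$. For a subgroup $H$, the map $\operatorname{Tr}_{K/K^H}$ multiplies a monomial by $|H|$ if its character is trivial on $H$, and kills it otherwise. Also $|H|\ne0$ in $k$. Hence the sum $A$ of all the monomials other than $1$ satisfies (4).

Put
$$x=x_0z_1,\quad y=y_0z_2,\quad s=t_1^{-1},\quad t=t_2^{-1},\quad \alpha=as^{-p},\quad \beta=bt^{-m}.$$
Then $F=k(\alpha,\beta,s,t)$, and $D(B)$ is the stated symbol algebra. Since $\xi=sx^m$ and $\eta=ty^p$, the element $A$ is the stated one.

(2) Choose two nonarchimedean places of $E$ whose completions have totally ramified cyclic extensions of degree $p$. If $E$ is a number field, choose them not above 2. In characteristic $p$ any places will do, by Artin–Schreier theory. Otherwise take places prime to $p$ that split in $E(\mu_p)$.

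The Grunwald–Wang theorem [AT, Chapter X] says that prescribed cyclic local extensions of degree $d$ at these two places come from a cyclic extension of $E$ of degree $d$. So there are cyclic extensions $K_1/E$ and $K_2/E$, of degrees $m$ and $p$, such that both places are inert in $K_1$ and totally ramified in $K_2$.

The field $K=K_1K_2$ has local degree $n$ at both places, and Galois group $\mathbb Z/m\times\mathbb Z/p$. It therefore splits the Brauer class with invariants $1/n$ and $-1/n$ at these places and $0$ elsewhere. This class has order $n$. If $B$ is the corresponding crossed product, then $D(B)$ is the required algebra over $E(t_1,t_2)$.

(3) The proof of Theorem A gives a central division algebra $D$ of degree $n$ over a field $F\supseteq k$, together with an obstructed element $A$. By [AR], we can write $A=[a_1,a_2]+[a_3,a_4]$. Let $(e_j)$ be an $F$-basis of $D$, and put
$$Y_i=a_i+\sum_j\tau_{ij}e_j,$$
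where the $\tau_{ij}$ are central indeterminates.

Over $\overline F$, an invertible affine change of variables turns the $Y_i$ into generic matrices. So $X_i\mapsto Y_i$ embeds the ring of generic matrices in $D\otimes_FF(\tau_{ij})$. The embedding extends to its division ring of fractions.

The image of $[X_1,X_2]+[X_3,X_4]$ is a polynomial in the $\tau_{ij}$ with constant term $A\ne0$. Its leading term in the sense of §2 is therefore $A$. By Lemmas 1 and 3, it is not a commutator. ∎

## 5. Proof of Theorem C

### Tensor products

Let $D=D_1\otimes_FD_2$ be a central division algebra. For $A\in D$, put
$$A_1=(\mathrm{id}\otimes\operatorname{Trd}_{D_2})(A)\in D_1.$$
Then $\operatorname{Trd}_D(Ax)=\operatorname{Trd}_{D_1}(A_1x)$ for all $x\in D_1$.

**Lemma 6.** *Suppose that $A_1$ is orthogonal in $D_1$ to a maximal subfield $L$, and that $C=L\otimes_FD_2$ has (C). Then $A$ is orthogonal to a maximal subfield of $D$ of the form $L(b)$.*

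*Proof.* The algebra $C\subseteq D$ is a division algebra with centre $L$. Choose a nonzero $F$-linear map $\lambda:L\to F$. The pairing $\lambda(\operatorname{Trd}_{C/L}(xy))$ on $C$ is nondegenerate. So there is $A'\in C$ with
$$\operatorname{Trd}_D(Ax)=\lambda\big(\operatorname{Trd}_{C/L}(A'x)\big)\qquad(x\in C).$$
The left side vanishes for all $x\in L$, so $\operatorname{Trd}_{C/L}A'=0$. By (C) and Lemma 1, $A'$ is orthogonal in $C$ to a maximal subfield $L(b)$. This field is maximal in $D$ and orthogonal to $A$. ∎

The next two lemmas handle inseparability. The first assertion of Lemma 7 is due to Amitsur and Rowen. We include a proof because we need to refine it.

**Lemma 7.** *Let $D$ be a central division $F$-algebra of degree $p\in\{2,3\}$, and let $\operatorname{Trd}A=0$. Then $A$ is orthogonal to a maximal subfield. If $A\notin F$, this subfield can be chosen separable.*

*Proof.* We may assume $A\ne0$. Put $H=A^\perp$, a hyperplane containing $F$.

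If $p=2$, take $F(b)$ for any $b\in H\setminus F$.

If $p=3$, the quadratic form $q(x)=\operatorname{Trd}(Ax^2)$ descends to $H/F$. Over a cubic splitting field it is isotropic, because $H$ then meets the plane of square-zero matrices spanned by $E_{12}$ and $E_{13}$. By Springer's theorem on odd-degree extensions [EKM, Corollary 18.5], there is $b\in H\setminus F$ with $q(b)=0$. Then $A\perp F(b)$.

Separability is automatic unless $\operatorname{char}F=p$. Assume this, and let $A\notin F$. Then $\operatorname{Trd}$ is nonzero on $H$. It suffices to choose $b$ as above with $\operatorname{Trd}b\neq0$, since such an element is noncentral and separable. For $p=2$ this is immediate.

For $p=3$, suppose that the element $b$ found above has trace zero. Put
$$\ell(x)=\operatorname{Trd}((Ab+bA)x),$$
so that $q(x+cb)=q(x)+c\,\ell(x)$ for $c\in F$.

If $\ell$ vanished on $H$, then $Ab+bA=2cA$ for some $c\in F$. The nonzero element $b-c$ would then be conjugate to its negative. Taking reduced norms in degree 3 shows that this is impossible.

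So we may choose $x\in H$ with $\ell(x)\ne0$ and $\operatorname{Trd}x\ne0$. The element $x-q(x)\ell(x)^{-1}b$ lies in $H$, is a zero of $q$, and has nonzero trace. ∎

**Lemma 8.** *If $A$ and $x$ are noncentral elements of a division algebra $D$, then $\operatorname{Trd}(gAg^{-1}x)\ne0$ for some $g\in D^\times$.*

*Proof.* The centre $F$ is infinite. If the trace always vanished, Zariski density would give the same identity for all $g\in\mathrm{GL}_n(\overline F)$, where $n=\deg D$.

Let $V\subseteq M_n(\overline F)$ be the span of the conjugates of $A$. Some conjugate of $A$ is not diagonal, and $V$ is stable under the diagonal torus. So $V$ contains a matrix unit $E_{ij}$ with $i\neq j$. It then contains all nilpotent matrices of rank one, and these span $\mathfrak{sl}_n$. Thus $x\perp\mathfrak{sl}_n$, so $x$ is scalar, a contradiction. ∎

**Proposition 9.** *Let $D$ be a central division algebra of degree $n$ over $F\supseteq k$ that is a tensor product of algebras of prime degree. Assume $\mathrm C_k(p,p)$ for every prime $p\mid n$, and assume $p^2\nmid n$ for every prime $p\ge5$. Then $D$ has (C).*

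*Proof.* We use induction on the number of factors, allowing $F$ to vary. The case of one factor is a hypothesis.

Write $D=D_1\otimes D_2$ with $D_1$ of prime degree, and let $\operatorname{Trd}A=0$. Then $\operatorname{Trd}_{D_1}A_1=0$, so $A_1$ is orthogonal to a maximal subfield $L$ of $D_1$. For any such $L$, the algebra $L\otimes D_2$ has (C) by induction. Lemma 6 gives a maximal subfield $M=L(b)$ orthogonal to $A$. By Lemma 1, it suffices to arrange that $M/F$ is simple.

This is automatic in characteristic 0. It is also automatic in characteristic $p$ when $p^2\nmid n$, since the inseparable degree of $M/F$ is then at most $p$.

In the remaining case the characteristic is $p\in\{2,3\}$, and we may take $\deg D_1=p$. If $A\in F$, then $A$ has reduced trace zero in $D_1$, so it is a commutator there.

If $A\notin F$, choose $x\in D_1\setminus F$ with $\operatorname{Trd}_{D_1}x=0$. By Lemma 8, after replacing $A$ by a conjugate we have $\operatorname{Trd}_{D_1}(A_1x)\neq0$. Hence $A_1\notin F$. By Lemma 7 we can choose $L$ separable, and then $L(b)$ is simple over $F$. ∎

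Lemmas 1 and 7 give $\mathrm C_k(2,2)$ and $\mathrm C_k(3,3)$. So Proposition 9 proves Theorem C(1).

It also proves that (i) and (ii) imply $\mathrm C_k(n,e)$. Indeed, under (i) every division algebra of type $(n,e)$ is a tensor product of algebras of prime degree. This follows from primary decomposition and Albert's theorem that algebras of type $(4,2)$ are biquaternion algebras [KMRT, Theorem 16.1].

### Enlarging a counterexample

**Proposition 10.** *Let $D_1$ be a central division $F_1$-algebra of degree $d$ with an obstructed element $A$. Let $G$ be an abelian group of order $m$ prime to $d$. Then some central division algebra over an extension of $F_1$, of degree $dm$ and exponent dividing $d\exp G$, has an obstructed element.*

*Proof.* Let $K=F_1(x_g:g\in G)$ be a rational function field, with $G$ acting by $g(x_h)=x_{gh}$. Put $F_0=K^G$. Apply §3 to the split crossed product $B$, obtaining $R$ and $D(B)$.

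The graded ring $D_1\otimes_{F_1}R$ has degree-zero part $\Delta=D_1\otimes_{F_1}K$, which is a division algebra. Every homogeneous component contains a unit, so all nonzero homogeneous elements are invertible. Hence
$$D=D_1\otimes_{F_1}D(B)$$
is a division algebra of degree $dm$, and Lemma 2 applies to it. By (3), its exponent divides $d\exp G$. On $\Delta$, its reduced trace is $\operatorname{Tr}_{K/F_0}\circ\operatorname{Trd}_{\Delta/K}$.

The element $Ax_1\in\Delta$, where $1$ is the identity of $G$, has reduced trace zero. Suppose that it is orthogonal to a maximal subfield of $D$. Lemma 2 gives a field $S_0\subseteq\Delta$ orthogonal to $Ax_1$.

Since $[\Gamma:\Lambda]$ divides $m$, equation (1) shows that $d$ divides $[S_0:F_0]$. As $\gcd(d,m)=1$, the field $M_1=S_0K$ is maximal in $\Delta$. With $G$ acting on $\Delta$ through $K$, orthogonality says
$$\sum_{g\in G}x_g\operatorname{Trd}_{\Delta/K}\big(A\,g(b)\big)=0\qquad(b\in S_0).$$

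Let $T\subseteq\prod_{g\in G}\Delta$ be the $K$-span of the tuples $(g(b))_g$ with $b\in S_0$, where $K$ acts diagonally. By linearity,
$$\sum_gx_g\operatorname{Trd}_{\Delta/K}(Ab_g)=0\qquad\text{for all }(b_g)_g\in T.\tag{5}$$

The algebra $T$ is commutative, reduced and finite-dimensional, so it is a product of fields. Projection to the coordinate $g=1$ has image $M_1$. It therefore identifies one of these fields with $M_1$.

On that field, each other coordinate is either zero or a $K$-embedding $M_1\to\Delta$. By the Skolem–Noether theorem, it has the form $b\mapsto\varepsilon_gc_gbc_g^{-1}$ with $\varepsilon_g\in\{0,1\}$ and $c_g\in\Delta^\times$. So (5) says that
$$A'=A+\sum_{g\ne1}\varepsilon_g\frac{x_g}{x_1}\,c_g^{-1}Ac_g$$
is orthogonal to $M_1$ in $\Delta$.

Apply Lemma 3 with the single variable $1/x_1$. Every nonzero term of the sum has valuation 1, so $\operatorname{in}(A')=A$. Hence $A$ is orthogonal to a maximal subfield of $D_1\otimes F_1(x_g:g\ne1)$. A second application of Lemma 3 shows that $A$ is orthogonal to a maximal subfield of $D_1$. This is a contradiction. ∎

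To finish Theorem C, assume $\mathrm C_k(n,e)$. Theorem A gives (i). In particular, $e$ is squarefree, and each prime $p\ge5$ divides $n$ at most once.

Suppose that $\mathrm C_k(p,p)$ fails for such a prime $p\mid n$. In prime degree every maximal subfield is simple, so a trace-zero noncommutator is obstructed by Lemma 1. Apply Proposition 10, taking $G$ of order $n/p$ to be a product of cyclic groups of prime order. The resulting counterexample has degree $n$ and squarefree exponent, so it has type $(n,e)$. This contradiction proves (ii). ∎

## 6. Proof of Theorem D

If $D$ has exponent 2, then $D\otimes F(s,t)$ has (C) by Theorem C.

Suppose that $D$ has exponent 4. By Albert's theorem [A, Chapter XI], $D$ contains a biquadratic maximal subfield $K=F(i_1,i_2)$ with $i_1^2,i_2^2\in F$. Put $i_3=i_1i_2$ and write
$$D=K\oplus Ku_1\oplus Ku_2\oplus Ku_3,$$
where $u_j$ commutes with $i_j$ and anticommutes with the other two $i_l$.

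For $w\in Ku_j$, the square $w^2$ lies in $K$ and commutes with $w$, so $w^2\in F(i_j)$. Consider the quadratic form $q_j(w)=\operatorname{Trd}(i_jw^2)$ on $Ku_j$.

If $q_j(w)=0$ with $w\ne0$, then $w^2\in F$. For $l\ne j$, the elements $w$ and $i_l$ then generate a quaternion subalgebra. This would make $D$ a biquaternion algebra, of exponent 2. So each $q_j$ is anisotropic over $F$.

Taking leading terms shows that $q_j$ remains anisotropic over $F(s,t)$, and that its nonzero values there have valuation in $2\mathbb Z^2$.

Now work over $F(s,t)$, and put
$$A=si_1+ti_2+i_3.$$
It has reduced trace zero. Suppose that $A\perp M$ for a maximal subfield $M$. The 15-dimensional space $A^\perp$ contains both the 4-dimensional space $M$ and the 12-dimensional space $\bigoplus_jK(s,t)u_j$. So they share a nonzero element $w=w_1+w_2+w_3$, with $w_j\in K(s,t)u_j$.

For $j\ne l$, both $Aw_jw_l$ and $i_lw_j^2$ have reduced trace zero. Since $w^2\in M$, we obtain
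$$0=\operatorname{Trd}(Aw^2)=s\,q_1(w_1)+t\,q_2(w_2)+q_3(w_3).$$
At least one term is nonzero, and the nonzero terms have distinct valuations modulo $2\mathbb Z^2$. This is impossible. Hence $A$ is not a commutator. ∎
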